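# Permutations are no harder to reconstruct than words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pattern length needed to recover a permutation of length $n$ from its pattern counts agrees, to within a factor of $\log^2 n$, with the subword length needed to recover a binary word of length $n$ from its subword counts. We deduce a dichotomy for permutation classes, and show that the corresponding problem for arrays of any fixed dimension is polynomially equivalent to the problem for words.

## 1 Introduction

This paper concerns the recovery of a permutation from its short patterns. If $\sigma$ is a permutation of $[n]$ and $K\subseteq[n]$, write $\sigma(K)$ for the permutation whose entries are in the same relative order as the entries of $\sigma$ indexed by $K$. Let $\nu(\pi,\sigma)$ count the sets $K$ with $\sigma(K)=\pi$. Two permutations $\sigma$ and $\tau$ of the same length are *$k$-equivalent* if $\nu(\pi,\sigma)=\nu(\pi,\tau)$ whenever $|\pi|\le k$. For example, $2413$ and $3142$ are $3$-equivalent. Let $s(n)$ be the least $k$ for which no two distinct permutations of length $n$ are $k$-equivalent.

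The same definitions can be made for words. Let $\binom{x}{u}$ be the number of occurrences of $u$ as a subword of $x$, not necessarily in consecutive positions. Two words $x$ and $y$ are *$k$-equivalent* if $\binom{x}{u}=\binom{y}{u}$ whenever $|u|\le k$. Thus $0110$ and $1001$ are $2$-equivalent. Let $r(n)$ be the least $k$ for which no two distinct binary words of length $n$ are $k$-equivalent. We call $r(n)$ and $s(n)$ *thresholds*.

Determining $r(n)$ is the $k$-deck problem of Kalashnik [11]. Scott [14] proved that $r(n)=O(\sqrt{n\log n})$. The best published bounds, due to Dudík and Schulman [6] and to Krasikov and Roditty [13], are
$$
\exp\big(\Omega(\sqrt{\log n})\big)\;\le\; r(n)\;\le\; O(\sqrt n).
$$
See [2] for recent work on this problem.

Two recent papers treat permutations. Beniamini, Lavee and Linial [3] showed that pattern counts determine a permutation near the corners of its plot. Ma, Zhong and Zhang [15] then proved that
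$$
\exp\big(\Omega(\sqrt{\log n})\big)\;\le\; s(n)\;\le\; O\big(\sqrt{n\log n}\big).
$$
For $n\times n$ matrices and their submatrices, Kós, Ligeti and Sziklai [12] obtained the upper bound $O(n^{2/3})$. These results leave open whether the three thresholds have anything like the same size. For instance, they allow $s(n)$ to be a power of $n$ while $r(n)=n^{o(1)}$.

Our main result is that
$$
r(n)\;\le\; s(n)\;\le\; O\!\left(r(n)\,\frac{\log^2 n}{\log\log n}\right).
$$
So $\log s(n)\sim\log r(n)$, wherever the truth lies between the known bounds. We also prove that the threshold for matrices is subpolynomial if and only if $r(n)$ is. This settles how the problems are related. It does not determine the order of any of the thresholds, and we do not narrow either of the two ranges displayed above.

The upper bound rests on one observation: if two permutations are $k$-equivalent, then the words obtained by reducing their entries modulo a small prime are equivalent to nearly the same order.

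In Section 2 we collect some elementary facts about equivalence, and introduce a notion of equivalence for integer sequences. In Section 3 we prove the result on residues (Theorem 4). In Section 4 we deduce the main theorem (Theorem 6) and the dichotomy for permutation classes (Theorem 7), and then turn to two or more dimensions (Theorem 9).

## 2 Notions of equivalence

### 2.1 Words

Appending the same letter to two $k$-equivalent words leaves them $k$-equivalent, so $r(n)$ is nondecreasing. It is well known that the size of the alphabet is immaterial.

**Proposition 1.** *Two $r(n)$-equivalent words of length $n$ over any finite alphabet are equal.*

*Proof.* Suppose $x_i\ne y_i$. In both words, replace the letter $x_i$ by $1$ and every other letter by $0$. The resulting binary words are distinct. Each of their subword counts is a sum of subword counts of the original words, with the same subword length. So they are $r(n)$-equivalent, which is impossible. ∎

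### 2.2 Integer sequences

Let $a=(a_1,\dots,a_n)$ be a sequence of nonnegative integers. For a nonempty tuple $e=(e_1,\dots,e_j)$ of nonnegative integers, put $|e|=e_1+\dots+e_j$ and define the *moment*
$$
M_e(a)\;=\sum_{1\le i_1<\dots<i_j\le n}\binom{a_{i_1}}{e_1}\cdots\binom{a_{i_j}}{e_j}.
$$
Up to a change of basis, these are the quasisymmetric functions, or iterated sums, used in the analysis of time series [5], except that we allow exponents to be zero. We call two sequences $a$ and $b$ of length $n$ *$k$-equivalent* if $M_e(a)=M_e(b)$ whenever $j+|e|\le k$.

Pattern counts determine sums of polynomials over the points of a permutation; see [3]. The same kind of double counting applies to moments.

**Proposition 2.** *If $\sigma$ and $\tau$ are $k$-equivalent permutations, then the sequences $a_i=\sigma(i)-1$ and $b_i=\tau(i)-1$ are $k$-equivalent.*

*Proof.* Suppose $j+|e|\le k$. The moment $M_e(a)$ counts the tuples $(i_1,\dots,i_j;B_1,\dots,B_j)$ in which $i_1<\dots<i_j$ and each $B_\ell$ is an $e_\ell$-element subset of $\{i:\sigma(i)<\sigma(i_\ell)\}$.

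Classify these tuples according to the set
$$
K=\{i_1,\dots,i_j\}\cup B_1\cup\dots\cup B_j,
$$
which has at most $k$ elements. The conditions defining a tuple only compare indices in $K$ and their values. So the number of tuples that yield a given $K$ is a function $w_e(\sigma(K))$ of the pattern alone. Hence
$$
M_e(a)=\sum_{|\pi|\le k}w_e(\pi)\,\nu(\pi,\sigma).
$$
The same formula holds for $b$ and $\tau$. ∎

## 3 Residues

In this section we pass from equivalent sequences to equivalent words of the same length. A residue modulo $p$ is not a polynomial function of low degree, but it is close to one in the $p$-adic sense. Subword counts are integers of bounded size, so a sufficiently good approximation determines them exactly.

The idea of reading residues from binomial moments appears in Scott's paper [14], where it is applied to the positions of letters. We need congruences modulo high powers of $p$, and obtain them from Fleck's congruence; see Weisman [17] and Wilson [18]. We include the short proof.

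Fix a prime $p$, and let $v_p$ denote the $p$-adic valuation, with $v_p(0)=\infty$. For $e\ge0$ and $0\le t<p$, let $c(e,t)$ be the coefficient of $z^t$ in $(z-1)^e$, computed in the ring $\mathbb Z[z]/(z^p-1)$.

**Proposition 3.** *We have $v_p(c(e,t))\ge \frac{e}{p-1}-1$. Moreover, for every integer $a\ge0$,*
$$
\sum_{e\ge0}c(e,t)\binom{a}{e}=
\begin{cases}1&\text{if }a\equiv t\pmod p,\\ 0&\text{otherwise.}\end{cases}
$$

*Proof.* Put $y=z-1$. The identity follows by comparing coefficients of $z^t$ in $z^a=\sum_e\binom ae y^e$.

The inequality is trivial for $e\le p-1$. Since $(1+y)^p=1$, and $p$ divides $\binom pi$ for $0<i<p$, there is an integer polynomial $h$ such that $y^p=p\,y\,h(y)$. So $y^e=p\,h(y)\,y^{e-(p-1)}$ for $e\ge p$, and the inequality follows by induction on $e$. ∎

Write $\bar a$ for the word over $\{0,\dots,p-1\}$ obtained by reducing each term of $a$ modulo $p$.

**Theorem 4.** *Let $a$ and $b$ be $k$-equivalent sequences of length $n$, let $p$ be a prime, and let $m$ be a positive integer. If*
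$$
k\;\ge\; m\,p\,(1+\log_p n),
$$
*then the words $\bar a$ and $\bar b$ are $m$-equivalent.*

*Proof.* Let $u=u_1\dots u_j$ be a word with $1\le j\le m$. Apply the identity of Proposition 3 at each of the indices $i_1<\dots<i_j$, multiply, and sum over all choices of indices. This gives
$$
\binom{\bar a}{u}-\binom{\bar b}{u}
=\sum_{e}c(e_1,u_1)\cdots c(e_j,u_j)\,\big(M_e(a)-M_e(b)\big),
\tag{1}
$$
where $e$ runs over all $j$-tuples of nonnegative integers. Only finitely many terms are nonzero.

By hypothesis, the terms with $|e|\le k-j$ vanish. Write $L=\log_p n$, and note that
$$
k-j\;\ge\; mp(1+L)-m\;\ge\; m(p-1)(1+L).
$$
Moments are integers. So, by Proposition 3, each remaining term has valuation at least
$$
\frac{|e|}{p-1}-j\;>\;\frac{k-j}{p-1}-m\;\ge\; mL.
$$
The left side of (1) is therefore divisible by a power of $p$ greater than $p^{mL}=n^m$. Its absolute value is at most $\binom nj\le n^m$. Hence it is zero. ∎

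The sizes of the terms of $a$ and $b$ play no part in Theorem 4. They matter only when we choose a prime for which $\bar a\ne\bar b$.

**Proposition 5.** *There is an absolute constant $C$ with the following property. Let $a$ and $b$ be sequences of length $n$, and suppose that $0<|a_i-b_i|\le H$ for some $i$, where $H\ge16$. Then $a$ and $b$ are not $k$-equivalent for any*
$$
k\;\ge\; C\,r(n)\,\log H\left(1+\frac{\log n}{\log\log H}\right).
$$

*Proof.* By Chebyshev's estimate, there is an absolute constant $c$ such that the product of the primes up to $c\log H$ exceeds $H$. So some prime $p\le c\log H$ does not divide $a_i-b_i$. For this prime, $\bar a\ne\bar b$.

We have $p=O(\log H)$ and $p/\log p=O(\log H/\log\log H)$. Thus, if $C$ is large enough, $k\ge r(n)\,p\,(1+\log_p n)$. If $a$ and $b$ were $k$-equivalent, then $\bar a$ and $\bar b$ would be $r(n)$-equivalent by Theorem 4. This contradicts Proposition 1. ∎

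## 4 Comparison of thresholds

We now compare the thresholds for permutations and for words. We then restrict to permutation classes, and finally extend the comparison to arrays.

### 4.1 Permutations and words

For the lower bounds we use a standard encoding of words by permutations. Let $\varepsilon=(\varepsilon_0,\varepsilon_1)$ be a pair of directions, each either increasing or decreasing. Given a binary word $x$ of length $n$ with $t$ zeros, define $\sigma_\varepsilon[x]$ by writing $1,\dots,t$ in the positions of the zeros, in direction $\varepsilon_0$, and $t+1,\dots,n$ in the positions of the ones, in direction $\varepsilon_1$. For example, if both directions are increasing, then $\sigma_\varepsilon[0110]=1342$ and $\sigma_\varepsilon[1001]=3124$.

The pattern of $\sigma_\varepsilon[x]$ on a set $K$ is $\sigma_\varepsilon[u]$, where $u$ is the subword of $x$ indexed by $K$. So $k$-equivalent words yield $k$-equivalent permutations. If $k\ge1$, such words have the same number of zeros, and $x$ is determined by that number together with $\sigma_\varepsilon[x]$. Therefore
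$$
\text{distinct $k$-equivalent words yield distinct $k$-equivalent permutations.}\tag{2}
$$

**Theorem 6.** *There is an absolute constant $C$ such that, for all $n\ge16$,*
$$
r(n)\;\le\; s(n)\;\le\; C\,r(n)\,\frac{\log^2 n}{\log\log n}.
$$
*In particular, $\log s(n)\sim\log r(n)$.*

*Proof.* There are two distinct $(r(n)-1)$-equivalent binary words of length $n$, and $r(n)\ge2$. So the first inequality follows from (2).

For the second, suppose that $\sigma\ne\tau$ are $k$-equivalent permutations of length $n$. By Proposition 2, the sequences $\sigma(i)-1$ and $\tau(i)-1$ are $k$-equivalent. They are distinct, and corresponding terms differ by less than $n$. Proposition 5 with $H=n$ gives $k=O\big(r(n)\log^2 n/\log\log n\big)$.

Thus $\log s(n)=\log r(n)+O(\log\log n)$. The last assertion follows because $\log r(n)=\Omega(\sqrt{\log n})$ by [6]. ∎

### 4.2 Permutation classes

A *permutation class* is a set of permutations that is closed under taking patterns. For a class $\mathcal C$, let $s_{\mathcal C}(n)$ be the least $k$ such that no two distinct members of $\mathcal C$ of length at most $n$ are $k$-equivalent. This quantity is unchanged by the eight symmetries generated by reversal, complementation and inversion.

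We use the structure theorem for classes of polynomial growth. It comes from the work of Kaiser and Klazar [10], Huczynska and Vatter [9], and Albert, Atkinson and Brignall [1]; see also [8]. It states that every class $\mathcal C$ satisfies exactly one of the following.

- **(a)** The number of members of length $n$ is bounded by a polynomial in $n$. There is a constant $b$ such that the indices of every $\sigma\in\mathcal C$ split into at most $b$ intervals, on each of which $\sigma$ is affine with slope $1$ or $-1$.
- **(b)** Some symmetry of $\mathcal C$ contains either the permutations $\sigma_\varepsilon[(01)^m]$ for a fixed $\varepsilon$ and all $m$, or the permutations $21$, $2143$, $214365$, and so on. The number of members then grows at least exponentially.

In each case the threshold is essentially independent of the class.

**Theorem 7.** *If $\mathcal C$ has polynomial growth, then $s_{\mathcal C}(n)$ is bounded. For every other class, and all $n\ge16$,*
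$$
r(\lfloor n/2\rfloor)\;\le\; s_{\mathcal C}(n)\;\le\; C\,r(n)\,\frac{\log^2 n}{\log\log n},
$$
*where $C$ is an absolute constant.*

*Proof.* Suppose that (a) holds, and let $\sigma\ne\tau$ be members of $\mathcal C$ of the same length. The function $d(i)=\sigma(i)-\tau(i)$ is affine on each of at most $2b-1$ intervals. Ignoring zeros, it changes sign at most once within each interval, and at most $2b-2$ times between intervals. So there is a polynomial $P$ of degree at most $4b-3$ such that $P(i)d(i)>0$ whenever $d(i)\ne0$.

Consequently, $\sum_i\binom{i-1}{t}d(i)\ne0$ for some $t\le 4b-3$. The sum $\sum_i\binom{i-1}{t}(\sigma(i)-1)$ is the moment indexed by the tuple $(0,\dots,0,1)$ of length $t+1$. By Proposition 2, $\sigma$ and $\tau$ are not $(t+2)$-equivalent. Hence $s_{\mathcal C}(n)\le 4b-1$.

Now suppose that (b) holds. The upper bound follows from Theorem 6, since $r$ is nondecreasing. For the lower bound, we may assume that $\mathcal C$ itself contains one of the two families.

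Every binary word of length $m$ is a subword of $(01)^m$. So, for the first family, $\mathcal C$ contains $\sigma_\varepsilon[x]$ for every $x$, and (2) gives $s_{\mathcal C}(n)\ge r(n)$.

For the second family, encode a word $x$ of length $m=\lfloor n/2\rfloor$ by the permutation of $[2m]$ that exchanges $2i-1$ and $2i$ if $x_i=1$, and fixes them if $x_i=0$. This encoding is injective, and its images lie in $\mathcal C$. Call $\{2i-1,2i\}$ the $i$th block. For $J\subseteq[m]$, the number of occurrences of a pattern $\pi$ that meet exactly the blocks indexed by $J$ depends only on the subword of $x$ indexed by $J$. It is zero if $|J|>|\pi|$. So $k$-equivalent words yield $k$-equivalent permutations, and $s_{\mathcal C}(n)\ge r(m)$. ∎

### 4.3 Two or more dimensions

A *$d$-array* of side $n$ is a function $[n]^d\to\{0,1\}$. Its *subarrays* are its restrictions to products $I_1\times\dots\times I_d$ of nonempty sets, with each $I_t$ relabelled in increasing order. Two arrays of side $n$ are *$k$-equivalent* if every array with all sides at most $k$ occurs equally often as a subarray of each.

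Let $r_d(n)$ be the corresponding threshold. Thus $r_1=r$, and $r_2$ is the threshold for matrices studied in [12]. The *slices* of a $d$-array $A$ are the $(d-1)$-arrays $A_1,\dots,A_n$ obtained by fixing its first coordinate.

**Proposition 8.** *Fix $d\ge2$, and let $A$ and $B$ be $k$-equivalent $d$-arrays of side $n\ge16$. If the slices $A_h$ and $B_h$ are not $q$-equivalent for some $h$, then $k=O_d\big(q^2\,r(n)\log^2 n\big)$.*

*Proof.* Choose a $(d-1)$-array $U$, with all sides at most $q$, that occurs a different number of times in $A_h$ and in $B_h$. Let $a_i$ and $b_i$ count the occurrences of $U$ in $A_i$ and $B_i$, respectively. Then
$$
0<|a_h-b_h|\le n^{(d-1)q}.
$$

We claim that $a$ and $b$ are $\lfloor k/q\rfloor$-equivalent. Suppose that $j+|e|\le k/q$. If $|e|=0$, then both moments equal $\binom nj$.

Otherwise, $M_e(a)$ counts the ways of choosing indices $i_1<\dots<i_j$ together with, for each $\ell$, a set of $e_\ell$ occurrences of $U$ in $A_{i_\ell}$. For such a choice, put $I_1=\{i_1,\dots,i_j\}$. For $t\ge2$, let $I_t$ be the set of $t$th coordinates used by the chosen occurrences. Each of these sets is nonempty and has at most $\max(j,q|e|)\le k$ elements.

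The number of choices that yield given sets $I_1,\dots,I_d$ depends only on the subarray of $A$ on $I_1\times\dots\times I_d$. Hence $M_e(a)=M_e(b)$, which proves the claim.

Proposition 5 with $H=n^{(d-1)q}$ now gives $\lfloor k/q\rfloor=O_d\big(q\,r(n)\log^2 n\big)$. ∎

**Theorem 9.** *We have*
$$
r(n)\;\le\; r_2(n)\;\le\; O\big(r(n)^3\log^2 n\big).
$$
*More generally, $\log r_d(n)=\Theta_d(\log r(n))$ for every fixed $d$. So if any one of the thresholds $s,r,r_2,r_3,\dots$ is $n^{o(1)}$, then all of them are.*

*Proof.* Encode a word $x$ by the array $A(i_1,\dots,i_d)=x_{i_1}$. Distinct $k$-equivalent words yield distinct $k$-equivalent arrays, so $r_d(n)\ge r(n)$.

Two distinct $d$-arrays differ in some slice, and distinct slices are not $r_{d-1}(n)$-equivalent. By Proposition 8,
$$
r_d(n)=O_d\big(r_{d-1}(n)^2\,r(n)\log^2 n\big).
$$
The case $d=2$ is the stated bound. Since $\log n=r(n)^{o(1)}$ by [6], induction gives $r_d(n)\le r(n)^{2^d-1+o(1)}$. The assertion about $s$ follows from Theorem 6. ∎

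For sparse matrices, the loss is again only polylogarithmic.

**Example.** Fix a permutation matrix $P$. A $0$–$1$ matrix *avoids* $P$ if it has no submatrix of the same size as $P$ with a one wherever $P$ has a one. By the theorem of Marcus and Tardos [16], such a matrix with $m$ rows and $m'$ columns has at most $c_P\max(m,m')$ ones.

Let $A\ne B$ be $n\times n$ matrices that avoid $P$. Applying this bound to the rows and columns in which they differ, we find a row or column containing between $1$ and $2c_P$ differences.

Two binary words that differ in exactly $t\ge1$ positions are not $t$-equivalent. Indeed, by the Vandermonde determinant, the sums $\sum_i\binom{i-1}{e}x_i$ for $0\le e<t$ cannot all agree, and each of these is a sum of subword counts of length $e+1$.

So Proposition 8, applied after transposing if necessary, shows that $A$ and $B$ are distinguished by their submatrices of side $O_P(r(n)\log^2 n)$. Grids of bounded degree, permutation matrices and other matrices with boundedly many ones in each row are covered in the same way, without using [16].

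We do not know whether sparsity is needed here.

**Question.** Is $\log r_2(n)\sim\log r(n)$?
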